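\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Algebraic Condition Number and Fourier Computation, Without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fast Fourier Transform (FFT) takes $O(n\log n)$ steps, and one may ask how much numerical stability must be given up in order to go faster. For in-place algorithms made of planar rotations and multiplications by constants, Ailon proved in 2016 that algebraic condition number $\kappa$ forces $\Omega(n\log n/\sqrt\kappa)$ steps. His proof follows a preconditioned quasi-entropy of polynomial matrices through the computation.

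We prove the same theorem in about a page, with no entropy, potential function or preconditioner. The maximum modulus principle, applied to one scalar polynomial, reduces the problem to bounding the correlation of a unitary circuit with the Fourier matrix. That bound follows from the product rule, a count of paths, and the same principle once more. Small changes to the proof give the leading constant $1/2$ and allow any amount of extra memory, provided it is returned to zero.
\end{abstract}

\section{Introduction}

The normalized discrete Fourier transform (DFT) of order $n$ is the unitary map of $\C^n$ with matrix entries $n^{-1/2}e^{-2\pi\iota k\ell/n}$, where $\iota=\sqrt{-1}$. Cooley and Tukey \cite{CT} evaluate it in $O(n\log n)$ linear operations. A recent preprint of OpenAI \cite{OpenAI} lowers the exponent of the logarithm when arithmetic is exact and coefficients are unrestricted. Lower bounds of order $n\log n$ are known in several restricted models.

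Morgenstern \cite{Morgenstern} obtained one in 1973 for the unnormalized transform and bounded coefficients. He measured the growth of determinants, which gives no information about a unitary target. The bounds of Papadimitriou \cite{Papadimitriou} and Pan \cite{Pan} place other restrictions on the constants or on the graph of the computation.

Ailon \cite{Ailon13} introduced matrix entropy and showed that the normalized transform needs $\frac12 n\log_2 n$ unitary $2\times2$ gates. He then admitted multiplication by constants, and proved the bound $\Omega(n\log n/\kappa)$ when all intermediate matrices have condition number at most $\kappa$ \cite{AilonTOCT}. Preconditioned versions of the entropy were developed in \cite{Ailon15}. In \cite{Para} he defined the \emph{algebraic} condition number, which is at least the ordinary one, and obtained $\Omega(n\log n/\sqrt\kappa)$ when it is at most $\kappa$. This last result, \cite[Theorem~9]{Para}, is our subject. It is stated as Theorem~\ref{thm:main} below.

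A related line of work concerns particular matrices that contain a small multiple $\varepsilon F$ of a Fourier matrix. Entropy arguments give $\Omega(\varepsilon n\log n)$ for these, and sometimes more \cite{AY,Ailon19}. For an orthogonal target of this kind, the bound $\Omega(\sqrt\varepsilon\, n\log n)$ was recently proved in \cite{Ailon26} by inserting a phase at every gate. (Ailon credits that argument to an OpenAI language model.)

\subsection{Our Contribution}

We give a short proof of Theorem~\ref{thm:main}, for all $\kappa$ and arbitrary positive constants. The only earlier proof we know is the original. It extends quasi-entropy to polynomial matrices, bounds its change under a rotation, builds two polynomial preconditioners, computes their row norms, and estimates the potential at both ends of the computation. It must then be adapted to constants that are not powers of a common base.

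None of these steps appears here. We study a single number, the correlation $\tr(F^TU)$ between the Fourier matrix $F$ and the matrix $U$ of a circuit. An algorithm for $F$ with algebraic condition number $\kappa$ yields a \emph{unitary} circuit of the same size $m$ with correlation essentially at least $n/\sqrt\kappa$. On the other hand, a unitary circuit of size $m\ge n/2$ has correlation $O(m/\log n)$. Beyond linear algebra and calculus, we use only the maximum modulus principle for scalar polynomials.

\subsection{Earlier Ideas Used in This Work}

Replacing the constants by powers of an indeterminate is the idea of \cite{Para}. That paper also applies the maximum modulus principle to the resulting matrix and its inverse, in order to compare the two condition numbers \cite[Lemma~8]{Para}, though not to prove the lower bound. Section~\ref{sec:proof} applies the same reasoning to the correlation.

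Attaching a second variable to each rotation appears in \cite{Ailon26}, and our estimates (\ref{eq:derivative}) and (\ref{eq:coefficients}) have close counterparts in Lemmas~3.1, 4.1 and~5.1 there. The theorem of \cite{Ailon26} concerns the exact computation of one target, and its proof tracks eigenvalues. We need a bound for a matrix of which only the correlation is known, and we obtain it by one integration. That step is an easy one-sided form of Bohr's inequality \cite{Bohr}, which bounds a function without low frequencies in terms of its derivative. No result of these papers is assumed below.

\section{The Fourier Matrices}

Let $n\geq4$ be a power of $2$. As in \cite{Para}, $F$ is one of two real $n\times n$ matrices. The first is the normalized Walsh--Hadamard matrix, whose entries are $\pm n^{-1/2}$. The second is the DFT of order $n/2$ with each entry $a+\iota b$ replaced by the block $\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$. We use only two properties, which hold in both cases:
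\[
F^TF=\Id,\qquad |F_{i,j}|\le\sqrt{2/n}\quad\text{for all } i,j.
\]

\section{Model and Notation}

An in-place algorithm $\A$ is a sequence of $n\times n$ matrices $G_1,\dots,G_m$, called gates. A \emph{rotation} has a real orthogonal $2\times2$ block, possibly a reflection, on a specified pair of coordinates, and is the identity elsewhere. A \emph{constant gate} multiplies one coordinate by a number $c>0$. Put $M^{(t)}=G_t\cdots G_1$. The algorithm \emph{computes} $M^{(m)}$.

Every row of $F$ has at least two nonzero entries, so in an algorithm computing $F$ every coordinate takes part in a rotation. Hence such an algorithm has
\begin{equation}\label{eq:trivial}
m\ge n/2 .
\end{equation}

We write $\log$ for $\log_2$, $\|X\|$ for the spectral norm and $X^{-T}$ for the inverse transpose. The \emph{correlation} of a complex matrix $X$ with $F$ is
\[
\langle F,X\rangle=\tr(F^TX)=\sum_{i,j}F_{i,j}X_{i,j}.
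\]
In particular $\langle F,F\rangle=n$.

\section{An indeterminate for the constants}

We recall the definition of algebraic conditioning. For $0<\Delta<1$, call $\A$ \emph{$\Delta$-integral} if each of its constants has the form $\Delta^a$ with $a$ an integer. Writing $z^a$ in place of each constant $\Delta^a$, and keeping the rotations, turns $M^{(t)}$ into a matrix $M^{(t)}_\Delta[z]$ of Laurent polynomials. Let $\val$ and $\deg$ denote the least and the greatest exponent of $z$ that has a nonzero coefficient in such a matrix.

\begin{definition}[{\cite[Definitions 6 and 16]{Para}}]\label{def:cond}
A $\Delta$-integral algorithm is \emph{algebraically $\kappa$-well conditioned} if
\[
\Delta^{\val(M^{(t)}_\Delta)-\deg(M^{(t)}_\Delta)}\le\kappa\qquad\text{for all } t .
\]
A general algorithm $\A$ is algebraically $\kappa$-well conditioned if there are sequences $\Delta_q\uparrow1$ and $\kappa_q\to\kappa$ with the following property. The $\Delta_q$-integral algorithm $\A_q$, obtained by rounding each constant $c$ to $\Delta_q^{\lceil\log_{\Delta_q}c\rceil}$, is algebraically $\kappa_q$-well conditioned for every $q$.
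\end{definition}

\begin{theorem}[Ailon \cite{Para}]\label{thm:main}
If an algebraically $\kappa$-well conditioned algorithm computes $F$ with $m$ gates, then
\[
m=\Omega\left(\frac{n\log n}{\sqrt\kappa}\right).
\]
The implied constant is absolute, and may be taken to be $1/44$.
\end{theorem}

The next two sections contain the whole proof. Both use the maximum modulus principle in the following form.

\begin{claim}\label{clm:max}
Let $p$ be a Laurent polynomial with no exponent below $v$. If $|p|\le b$ on the unit circle, then $|p(r)|\le r^v b$ for $0<r\le1$.
\end{claim}

\begin{proof}
The ordinary polynomial $z^{-v}p(z)$ has modulus at most $b$ on the unit circle, hence also inside it.
\end{proof}

\section{An indeterminate for the rotations}

\begin{lemma}\label{lem:corr}
Let $U=G_m\cdots G_1$, where each $G_t$ is a rotation or a diagonal unitary matrix. Then
\[
|\langle F,U\rangle|\ \le\ \beta:=\frac{8m}{\log n}+6n^{3/4}.
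\]
\end{lemma}

\begin{proof}
Multiply the $2\times2$ block of every rotation by an indeterminate $w$, call the resulting product $U(w)$, and put
\[
f(w)=\langle F,U(w)\rangle=\sum_{j\ge0}a_jw^j .
\]
We must bound $|f(1)|$.

\smallskip
\emph{The derivative is small.} For $|w|=1$ all factors of $U(w)$ are unitary. The derivative of a rotation factor has rank $2$ and norm $1$, and the other factors do not depend on $w$. By the product rule, $F^TU'(w)$ is a sum of at most $m$ matrices of rank at most $2$ and norm at most $1$. The trace of each has modulus at most $2$, so
\begin{equation}\label{eq:derivative}
|f'(w)|\le 2m\qquad\text{for } |w|=1 .
\end{equation}

\emph{The low coefficients are small.} Expand the matrix product $U(w)$ as a sum over paths from an input coordinate to an output coordinate. A path stays on its coordinate until it meets a rotation involving that coordinate. There it has two ways to continue, and it collects one factor $w$. A path contributing to $a_j$ is thus determined by its start and $j$ binary choices, so there are at most $n2^j$ such paths. Each contributes one entry of $F$ times a product of gate entries of modulus at most $1$. Therefore
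\begin{equation}\label{eq:coefficients}
|a_j|\le n2^j\sqrt{2/n}=2^j\sqrt{2n}.
\end{equation}

\emph{Integration.} Let $k=\lceil\frac14\log n\rceil$ and write $f=g+h$, where $g$ consists of the terms of degree less than $k$. By (\ref{eq:coefficients}),
\[
\sum_{j<k}|a_j|\le 2^k\sqrt{2n}\le\eta:=3n^{3/4}.
\]
So on the unit circle $|g|\le\eta$ and $|g'|\le k\eta$, and (\ref{eq:derivative}) gives $|h'|\le 2m+k\eta$ there. Now $h(0)=0$, and $h'$ has no exponent below $k-1$. By Claim~\ref{clm:max},
\begin{equation}\label{eq:integral}
|f(1)|\le|g(1)|+\int_0^1|h'(r)|\,dr
\le\eta+(2m+k\eta)\int_0^1r^{k-1}\,dr=\frac{2m}{k}+2\eta .
\end{equation}
The right hand side is at most $\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

First take any $\Delta$-integral, algebraically $\kappa$-well conditioned algorithm with $m$ gates. Let $M$ be the matrix it computes, which need not be $F$, and put
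\[
p(z)=\langle F,M^{(m)}_\Delta[z]\rangle,\qquad v=\val(M^{(m)}_\Delta),\qquad d=\deg(M^{(m)}_\Delta).
\]
For $|z|=1$ the constant gates become diagonal unitary matrices, so $|p(z)|\le\beta$ by Lemma~\ref{lem:corr}.

Setting $z=\Delta$ restores the original gates, so $p(\Delta)=\langle F,M\rangle$. Setting $z=1/\Delta$ inverts the constants and keeps the rotations, that is, it replaces every gate by its inverse transpose. Since $(XY)^{-T}=X^{-T}Y^{-T}$, this gives $p(1/\Delta)=\langle F,M^{-T}\rangle$.

The Laurent polynomial $p(z)$ has no exponent below $v$, and $p(1/z)$ has none below $-d$. Apply Claim~\ref{clm:max} to both, with $r=\Delta$, and multiply:
\begin{equation}\label{eq:key}
|\langle F,M\rangle|\cdot|\langle F,M^{-T}\rangle|\ \le\ \Delta^{v}\beta\cdot\Delta^{-d}\beta\ \le\ \kappa\beta^2 .
\end{equation}

Now let $\A$ be the algorithm in the theorem. If it is integral, then $M=M^{-T}=F$, and (\ref{eq:key}) reads $n^2\le\kappa\beta^2$. In general, apply (\ref{eq:key}) to $\A_q$ and $\kappa_q$ from Definition~\ref{def:cond}. The rounded constants tend to the original ones, so the matrix computed by $\A_q$ and its inverse transpose both tend to $F$. As $\beta$ depends only on $m$ and $n$, the limit is again $n^2\le\kappa\beta^2$.

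Finally, $\log n\le3n^{1/4}$ and (\ref{eq:trivial}) give $6n^{3/4}\le 18n/\log n\le36m/\log n$. Hence
\[
\frac{n}{\sqrt\kappa}\le\beta\le\frac{44\,m}{\log n},
\]
which proves the theorem. \qed

\section{Two Extensions, and Future Work}

Neither of the following observations is needed for Theorem~\ref{thm:main}.

\paragraph{The leading constant.}
In Lemma~\ref{lem:corr}, call the product of the gate entries along a path its weight. The columns of every gate are unit vectors, so the squared moduli of the weights of all paths with a given start sum to $1$. Cauchy--Schwarz then improves (\ref{eq:coefficients}) to $|a_j|\le2^{j/2}\sqrt{2n}$. Thus (\ref{eq:integral}) holds for every integer $k\ge1$ with $\eta=4\sqrt{2^kn}$. For large $n$ choose $k=\lfloor\log n-4\log\log n\rfloor$. Then $\eta\le4n/\log^2n\le8m/\log^2n$ by (\ref{eq:trivial}), so Section~\ref{sec:proof} applies with $\beta=(2+o(1))m/\log n$. It yields
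\[
m\ge\left(\frac12-o(1)\right)\frac{n\log n}{\sqrt\kappa},
\]
where the $o(1)$ term depends only on $n$. For $\kappa=1$ the constant agrees with \cite{Ailon13}, and the fast Walsh--Hadamard transform attains it.

\paragraph{Extra memory.}
One of the open problems in \cite{Para} is to allow more than $n$ coordinates. Suppose the gates act on $\R^N$, for any $N\ge n$, and the algorithm maps $(x,0)$ to $(Fx,0)$ for all $x\in\R^n$. Apply Definition~\ref{def:cond} to the $N\times N$ matrices. Then Theorem~\ref{thm:main} holds with the same constant.

Indeed, define the correlation using $F$ padded with zeros to size $N\times N$. The padded matrix has norm $1$, so (\ref{eq:derivative}) holds. Only paths starting in the first $n$ coordinates contribute, so (\ref{eq:coefficients}) holds. The computed matrix $M$ is block upper triangular with leading block $F$, so the leading block of $M^{-T}$ is also $F$, and both have correlation $n$. The limit argument and (\ref{eq:trivial}) are unchanged.

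\medskip
The proof does not improve the dependence on $\kappa$, and it does not decide the conjectures of \cite{Para}, which ask for $\log\kappa$ in place of $\sqrt\kappa$. Nor does it give $\sqrt\kappa$ for the ordinary condition number, because (\ref{eq:key}) relies on the range of the exponents.

\end{document}
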